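\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\be}{\mathbf e}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Competing random walks on a graph: traps, the Poisson boundary and the $\log\log$ time scale}
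\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study random walks on $\Z_+$, one at each vertex of a finite graph, such that a walk away from zero inhibits the growth of its neighbours. Janson, Shcherbakov and Volkov showed that the reversible model is transient exactly when the graph has three independent vertices. We determine how the system evolves, for every graph and without assuming reversibility. It performs a local search for a large independent set, and is almost surely caught in a plateau of sets that cannot be improved by giving up at most two vertices. These plateaus form the Poisson boundary. Within a plateau the heights are asymptotically half-normal, and the occupied set follows a finite Markov chain in the time $\log\log t$. In the reversible case this chain is an explicit heat-bath dynamics.
\end{abstract}

\noindent{\bf Keywords:} interacting random walks, independent set, localisation, Poisson boundary, non-reversible Markov chain, multiple time scales.

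\noindent{\bf Subject classification:} 60K35, 60J27, 60J50

\section{Introduction}

Fix a finite simple graph $G$ with $n\ge1$ vertices. The letter $G$ also stands for the vertex set, and $i\sim j$ means that $i$ and $j$ are neighbours. For $x\in\Z_+^G$ we call $x_i$ the \emph{height} of $i$. A vertex is \emph{occupied} if its height is positive and \emph{empty} otherwise, and $\supp x$ is the set of occupied vertices.

We study the continuous-time Markov chain $\xi(t)$ in which every positive height goes down by $1$ at rate $1$, and the height of $i$ goes up by $1$ (a \emph{birth}) at rate $\lambda_i(\xi(t))$. We assume that $\lambda_i(x)$ depends only on $(x_j)_{j\sim i}$ and that, for some $b>0$,
\begin{equation}\label{rates}
\lambda_i(x)=1\ \text{ if }\sum_{j\sim i}x_j=0,\qquad
0\le\lambda_i(x)\le\exp\Bigl(-b\sum_{j\sim i}x_j\Bigr).
\end{equation}
The state space consists of the states that can be reached from $0$. By the \emph{symmetric case} we mean
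\begin{equation}\label{sym}
\lambda_i(x)=\exp\Bigl(-\sum_{j\sim i}b_{ij}x_j\Bigr),\qquad b_{ij}=b_{ji}\in(0,\infty],
\end{equation}
with $0\cdot\infty=0$. The chain is then reversible with respect to $\mu(x)=\exp(-\sum b_{ij}x_ix_j)$, the sum being over the edges. In general it is not reversible.

The chain with birth rates $\exp(\alpha x_i+\beta\sum_{j\sim i}x_j)$ was introduced by Shcherbakov and Volkov \cite{SV}. Janson, Shcherbakov and Volkov \cite{JSV} found its recurrence diagram by means of electric networks. Its critical competitive regime, $\alpha=0$ and $-\infty\le\beta<0$, is the case $b_{ij}\equiv-\beta$ of \eqref{sym}. There the chain is null recurrent if the independence number $\kappa(G)$ is at most $2$, and transient otherwise \cite[Theorem 2.3]{JSV}. That criterion does not say where a transient chain goes. The appendix of \cite{JSV} takes up this question for the hexagon with $\beta=-\infty$, and argues heuristically that one of the two alternating triples of vertices eventually prevails.

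The purpose of this paper is to answer the question for all graphs and all rates \eqref{rates}. The mechanism is as follows. A high vertex keeps its neighbours empty, so at late times the occupied vertices usually form an independent set, and their heights perform independent walks. This set changes when some of the walks are near zero together. One walk returns to zero on the time scale $\log t$. Two return together on the time scale $\log\log t$, and three eventually never do. The vertices that are set free then compete, and a larger independent set beats a smaller one. So the system searches for a large independent set by giving up one or two vertices at a time.

Theorem~\ref{T1} shows that the possible outcomes of this search are exactly the possible fates of the chain. It identifies the surviving vertices and all bounded harmonic functions, and it extends the criterion $\kappa(G)\le2$ to non-reversible rates. Theorem~\ref{T2} gives the limit laws.

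For pure birth models with \emph{positive} interaction, localisation was proved in \cite{CMSV,MS}; see also the survey \cite{Sh}. It is caused there by reinforcement, whereas the surviving walks here have no drift. A diffusion limit for vanishing interaction is obtained in \cite{PS}. When all $b_{ij}=\infty$, our chain is simple random walk on a union of orthants of different dimensions. Related work concerns random walks on cubical complexes \cite{Nye} and heat kernels on glued spaces \cite{GS,CL,DS}. In our setting the orthants meet along faces of all codimensions at once. The proofs use two classical ideas: the choice of a ray by a walk on a star, which leads to Walsh's Brownian motion (see \cite{EK}), and the logarithmic hitting estimates of Erd\H os and Taylor \cite{ET}. The dependence of trapping on the depth of a local optimum recalls Hajek's theorem on simulated annealing \cite{Hajek}, although our chain has no cooling schedule.

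Section~\ref{Smain} states the results and Section~\ref{Sprel} collects basic estimates. Section~\ref{Stok} couples the chain with independent walks. Section~\ref{Stwo} treats graphs with $\kappa(G)\le2$, which describe what happens when walks meet at zero. The theorems are proved in Sections~\ref{Sclass}--\ref{Sproof}.

\section{The main results}\label{Smain}

We need two combinatorial notions. Moves of this kind are known in the study of reconfiguration problems as token jumping; see \cite{KS}. An independent set is \emph{maximal} if no vertex can be added to it, and \emph{maximum} if it has $\kappa(G)$ vertices.

\begin{dfn}
For independent sets $I,J$, we call $I\to J$ a \emph{swap} if $|I\setminus J|\le2$ and $|J|\ge|I|$. A \emph{trap} is a non-empty family $\cT$ of independent sets such that the sets reachable by swaps from any one member are exactly the members of $\cT$.
\end{dfn}

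The members of a trap are maximal and have a common size, the \emph{rank} of the trap. Every maximum independent set lies in a trap. If $\kappa(G)\le2$, the maximum sets form the only trap. If $\kappa(G)\ge3$, every trap has rank at least $3$.

\begin{dfn}
Two independent sets of equal size are in the same \emph{class} if they are connected by a sequence of independent sets of that size in which one vertex is exchanged at a time. A class is \emph{closed} if all its members are maximal.
\end{dfn}

Every trap is a union of closed classes. For a family $\mathcal A$ of independent sets, let $\Gamma_{\mathcal A}$ be the set of $x\in\R_+^G$ whose support is contained in a member of $\mathcal A$.

\begin{theorem}\label{T1}
Assume \eqref{rates}. There is a random trap $\Theta$ such that the following hold for every initial state.
\begin{enumerate}
\item Almost surely, $\dist(\xi(t),\Gamma_\Theta)=O(\log^4t)$ as $t\to\infty$, and
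\[
\limsup_{t\to\infty}\ \min_{i\in I}\frac{\xi_i(t)}{\sqrt t}=\infty\qquad\text{for every }I\in\Theta .
\]
\item Almost surely, a vertex is empty at all large times if and only if it has at least three neighbours in every $I\in\Theta$.
\item For every trap $\cT$, $f_\cT(x):=\P_x(\Theta=\cT)>0$.
\item Up to null sets, the tail $\sigma$-field of $\xi$ is generated by $\Theta$. The functions $f_\cT$ form a basis of the space of bounded harmonic functions.
\item The chain is null recurrent if $\kappa(G)\le2$ and transient if $\kappa(G)\ge3$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T2}
Assume \eqref{rates}, and let $\cT$ be a trap of rank $k$. There are a stationary irreducible Markov chain $(Z(u))_{u\in\R}$ on the classes $\cC\subseteq\cT$, and probability measures $\nu_\cC$ equivalent to $k$-dimensional Lebesgue measure on $\Gamma_\cC$, with the following properties.
\begin{enumerate}
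\item Conditionally on $\Theta=\cT$, the probability that $\supp\xi(t)\in\cT$ tends to $1$, and for $0<s_1<\dots<s_m$,
\[
\bigl(t^{-s_j/2}\,\xi(t^{s_j})\bigr)_{j\le m}\Longrightarrow(X_j)_{j\le m}\qquad(t\to\infty),
\]
where, given $Z$, the $X_j$ are independent with laws $\nu_{Z(\log s_j)}$.
\item Under $\nu_\cC$ the $k$ non-zero coordinates, taken in random order, are independent copies of $|N(0,2)|$.
\item In the symmetric case, the support under $\nu_\cC$ is uniform on $\cC$ and independent of these values, and $Z$ jumps from $\cC$ to $\cC'\neq\cC$ at rate
\begin{equation}\label{Q}
\frac1{|\cC|}\sum_F\frac{m_F(\cC)\,m_F(\cC')}{m_F(\cT)} .
\end{equation}
Here $F$ runs over the $(k-2)$-subsets of members of $\cT$, and $m_F(\mathcal A)$ is the number of members of $\mathcal A$ containing $F$. In particular, $\supp\xi(t)$ is asymptotically uniform on $\cT$.
\end{enumerate}
\end{theorem}

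In words, \eqref{Q} is a heat-bath dynamics in the time $\log\log t$. Each pair of occupied vertices is resampled at rate $1$, and each single vertex is resampled infinitely fast. The rates do not depend on the $b_{ij}$.

\begin{rem}
In the symmetric case, a measure is invariant if and only if its density with respect to $\mu$ is harmonic. So the invariant measures bounded by a multiple of $\mu$ are the non-negative combinations of the $f_\cT\mu$. In particular, the invariant measure is not unique up to a factor when $G$ has two traps. Uniqueness was left open in \cite[Section 3.1]{JSV}. We do not treat unbounded harmonic functions, and we do not claim that the exponent $4$ in Theorem~\ref{T1} is optimal.
\end{rem}

\begin{example}
The complete bipartite graph $\mathsf K_{p,q}$ with $3\le p<q$ has two traps, one for each side. With positive probability the \emph{smaller} side wins, and the larger side is then eventually empty for ever.
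\end{example}

\begin{example}
Let $G$ be a forest, $J$ a maximum independent set and $I\ne J$ independent. The forest induced on $I\triangle J$ has fewer than $2|J\setminus I|$ edges, so some vertex of $J\setminus I$ has at most one neighbour in $I$ and can be swapped in. Hence the maximum independent sets form the only trap, and all bounded harmonic functions are constant.
\end{example}

\begin{example}\label{Eclaw}
Let $G$ have no induced $\mathsf K_{1,3}$. An independent set that is not maximum has an augmenting path, and single exchanges along this path lead to a non-maximal set. So the chain almost surely finds maximum independent sets.

In particular, an even cycle of length at least $6$ has exactly two traps, one for each parity. Vertices of the losing parity are occupied at arbitrarily large times, but their heights are $O(\log^4t)$. For the hexagon, Lemma~\ref{Lcycle} below shows also that eventually the winning triple is never entirely empty. This is the confinement predicted in the appendix of \cite{JSV}.
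\end{example}

\begin{example}
Let the vertices of $G$ be the positions of a domino on a square board of even side, two positions being adjacent if they overlap. By Example~\ref{Eclaw}, traps consist of tilings. Any two tilings are connected by rotations of two dominoes that fill a $2\times2$ square \cite{Th}, so there is one trap. Each tiling is a class by itself. In the symmetric case, $Z$ is the Glauber dynamics on tilings in which each possible rotation occurs at rate $1/2$.
\end{example}

\section{Preliminaries}\label{Sprel}

The letters $c,C$ denote positive constants depending on $G$ and the rates. We write $\norm x$ for the Euclidean norm, $\be_i$ for the unit vectors, $\tau_0$ for the hitting time of $0$, and $\sigma_R=\inf\{t:\norm{\xi(t)}\ge R\}$. Our estimates allow any initial state in $\Z_+^G$. A \emph{simple walk} on $\Z^k$ jumps to each neighbour at rate $1$. Its scaling limit is a Brownian motion $B$ whose coordinates have variance $2t$.

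\subsection{Links}

Every induced subgraph carries a chain satisfying \eqref{rates}, obtained by holding the other heights at $0$. For an independent set $F$, the \emph{link} $G_F$ is the subgraph induced on the vertices that are neither in $F$ nor adjacent to $F$.

Construct $\xi$ from independent Poisson clocks of rate $1$, thinning the birth clocks. Then each height is dominated by a reflected simple walk. We shall also use the following \emph{splitting}. Suppose that at a stopping time all neighbours of $F$ are empty. Until a vertex of $F$ becomes empty or a neighbour of $F$ has a birth, $\xi$ coincides with a simple walk on $\Z^F$ together with an independent copy of the chain on $G_F$. While all heights on $F$ are at least $\ell$, births at neighbours of $F$ occur at total rate at most $ne^{-b\ell}$.

\subsection{Two a priori estimates}

A state is \emph{$\ell$-clean} if every vertex of height at least $\ell$ has only empty neighbours. Put $\theta=b/2$ and
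\[
V(x)=\sum_{\{i,j\}:\,i\sim j}\ind\{x_ix_j>0\}\,e^{\theta(x_i+x_j)} .
\]
If $V(x)<e^{\theta\ell}$, then $x$ is $\ell$-clean.

\begin{lemma}\label{LV}
For all $t,a>0$ and every stopping time $\sigma$,
\[
\E_xV(\xi(t))\le e^{-ct}V(x)+C,\qquad
\P_x\Bigl(\sup_{t\le\sigma}V(\xi(t))\ge a\Bigr)\le\frac{V(x)+C\,\E_x\sigma}{a}.
\]
\end{lemma}

\begin{proof}
Apply the generator $\mathsf L$ to the term $V_{ij}$ of one edge. If both ends are occupied, both birth rates are at most $e^{-2\theta}$, so $\mathsf LV_{ij}\le-2(1-e^{-\theta})^2V_{ij}$. If one end is empty and the other has height $h\ge1$, then $\mathsf LV_{ij}\le e^{-2\theta h+\theta(h+1)}\le1$. If both are empty, $\mathsf LV_{ij}=0$. Hence $\mathsf LV\le C-cV$, and both claims follow from Dynkin's formula.
\end{proof}

In particular, $\E_xV(\xi(t))\le C$ for $t\ge C\norm x$.

\begin{lemma}\label{Lesc}
For $R\ge1$ and all $x$, we have $\E_x\sigma_R\le CR^2$, and hence $\P_x(\sigma_R>uR^2)\le2e^{-cu}$. Moreover, for each vertex $v$, with probability at least $c/R$ the first excursion from $0$ takes $v$ to height $R$ while its neighbours stay empty.
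\end{lemma}

\begin{proof}
Fix a large integer $h$; we may assume that $R>h$ is an integer. Call a state \emph{ready} if some vertex $v$ has height at least $h$ and empty neighbours. Until the state is ready, the heights are dominated by independent birth-and-death chains with birth rate $1$ below $h$ and $e^{-b}$ from $h$ upwards. Started below $R$, these chains are all at $0$ at time $CR$ with probability at least $c$. From $0$, a ready state is reached in unit time with probability at least $c$. So the mean wait for a ready state or for $\sigma_R$ is at most $CR$.

From a ready state with $x_v=h-1+j<R$, make an \emph{attempt}: follow $\xi_v$ until it hits $h-1$ or $R$, or until a neighbour of $v$ has a birth. The mean duration is at most $jR$. A simple walk hits $R$ first with probability at least $j/R$. Conditioned on this, it spends mean time at most $i$ at height $h-1+i$, so the conditional probability of a birth at a neighbour is at most $n\sum_{i\ge1}ie^{-b(h-1+i)}\le1/2$. Thus the attempt reaches $R$ with probability at least $j/(2R)$, which proves the last assertion.

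The mean duration of an attempt and of the wait that follows it is therefore at most $CR^2$ times its probability of success. At most one attempt begun before $\sigma_R$ succeeds. Summing over the attempts gives $\E_x\sigma_R\le CR^2$.
\end{proof}

\subsection{Simple walks in dimensions one and two}\label{SSsrw}

Let $Y$ be a simple walk on $\Z^k$. Put $\phi(R)=R$ if $k=1$ and $\phi(R)=\log R$ if $k=2$, and let $H_\rho$ be the first time that $\norm Y\le\rho$. For $2\le\rho\le\norm y\le R$,
\begin{equation}\label{ruin}
\P_y(\norm Y\text{ reaches $R$ before }H_\rho)=\frac{\phi(\norm y)+O(\phi(\rho))}{\phi(R)};
\end{equation}
see \cite[Section 6.4]{LL} for $k=2$. Now let $k=2$ and $2\le\rho\le\log^{13}t$. Taking $R=t^{1/4}$ and $R=\sqrt t\log t$ in \eqref{ruin} gives
\begin{equation}\label{ET}
\P_y(H_\rho>t)\le\frac{C\log(2+\norm y)}{\log t},\qquad
\P_y(H_\rho\le t)\le C\,\frac{\log^+(\sqrt t/\norm y)+\log\log t}{\log t}.
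\end{equation}
Finally, for fixed $0<u_1<u_2$, uniformly in $y$ and $\rho$ as $t\to\infty$,
\begin{equation}\label{hit}
\P_y\bigl(\norm Y\le\rho\text{ at some time in }[u_1t,u_2t]\bigr)
=\frac1{\log t}\Bigl(\int_{u_1}^{u_2}e^{-\norm y^2/(4ut)}\frac{du}u+o(1)\Bigr).
\end{equation}
Indeed, by the local limit theorem, the mean time spent at $0$ during $[u_1t,u_2t]$ is $1/(4\pi)$ times the integral, up to $o(1)$. For fixed $\delta>0$, a visit to the disc is followed by a visit to $0$ within time $\delta t$ with probability $1-o(1)$, and by a mean time $(1+o(1))(\log t)/(4\pi)$ at $0$ within time $\delta t$, as well as within time $u_2t$. Comparing the two, and letting $\delta\to0$, gives \eqref{hit}.

\section{Coupling with independent walks}\label{Stok}

Let $\cC$ be a closed class whose members have size $k$. If $F$ is a member with one vertex removed, then $G_F$ is a complete graph, and $F\cup\{v\}\in\cC$ for all $v\in G_F$. We describe the chain by $k$ labelled \emph{tokens}, whose positions $v(t)=(v_1(t),\dots,v_k(t))$ form an ordering of a member of $\cC$.

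\begin{lemma}\label{Ltok}
Let $N$ be large and $\ell=\lceil\log^2N\rceil$. Suppose that $V(\xi(0))\le N^5$, and that $k-1$ vertices of some member of $\cC$ have initial heights at least $2\ell$. Using independent extra randomness, one can construct adapted positions $v(t)$ and a simple walk $Y$ on $\Z^k$, with $Y_a(0)=\xi_{v_a(0)}(0)$, as follows. Let $\tau$ be the first time that $\norm{(Y_a,Y_{a'})}\le\ell^3$ for some $a\neq a'$, with $\tau=\infty$ if $k=1$. Outside an event of probability $O(N^{-10})$, the chain is $\ell$-clean throughout $[0,N]$, and for $t\le\tau\wedge N$:
\begin{enumerate}
\item $\bigl|\xi_{v_a(t)}(t)-|Y_a(t)|\bigr|\le\ell^2$ for all $a$, and $v_a$ changes only when $|Y_a|\le\ell^2$;
\item vertices without a token have heights below $2\ell$, and at least $k-1$ tokens have heights above $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each token is \emph{up} or \emph{down}. Put up tokens on the given $k-1$ vertices, and put the last token on the highest vertex of their link; it is up if the height there is at least $2\ell$. An up token stays in place, and goes down when its height hits $\ell$. Suppose that one token is down and the others occupy $F$. As soon as a vertex of $G_F$ has height $2\ell$, the token moves there and goes up.

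Stop these rules at the first time $\zeta$ at which two tokens are down or the state is not $\ell$-clean. By Lemma~\ref{LV}, cleanliness fails in $[0,N]$ with probability $O(N^{-10})$. Before $\zeta$, property (ii) holds and the heights of up tokens move as simple walks. By splitting and Lemma~\ref{Lesc}, the length $\Delta$ of a down period satisfies $\P(\Delta>u\ell^2)\le2e^{-cu}$, given the past.

During an up period of token $a$, let $Y_a$ copy the increments of its height, multiplied by the sign that $Y_a$ had at the start of the period (with $\operatorname{sign}0=1$). During down periods, and after $\zeta$, let $Y_a$ follow an independent simple walk. Each of the $2k$ possible jumps of $Y$ has constant intensity $1$, so $Y$ is a simple walk.

Let $z_j$ and $z_j'$ be the values of $|Y_a|$ at the start and end of the $j$th down period. Then $z_1\le2\ell$. The height falls by exactly $\ell$ during the following up period, so $z_{j+1}=|z_j'-\ell|$. Put $\gamma=\eps/\ell$, with $\eps>0$ small. The auxiliary walk is independent of $\Delta$, so, given the past at the start of the period,
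\[
\E\cosh(\gamma z_j')=\cosh(\gamma z_j)\,\E e^{2(\cosh\gamma-1)\Delta}\le(1+C\eps^2)\cosh(\gamma z_j).
\]
Also, $\cosh(\gamma z_{j+1})\le e^{-\eps}\cosh(\gamma z'_j)+1$. Fix $\eps$ with $e^{-\eps}(1+C\eps^2)<1$. Then $\E\cosh(\gamma z_j')$ is bounded uniformly in $j$ and $N$, if periods that do not start before $\zeta$ are counted as $0$. By Doob's inequality, $|Y_a|$ exceeds $\ell^2$ during the $j$th down period with probability at most $Ce^{-\eps\ell}$.

The chain makes at most $4nN$ jumps in $[0,N]$, except with exponentially small probability. So outside an event of probability $O(N^{-10})$, we have $|Y_a|\le\ell^2$ in all down periods in $[0,N]$. During an up period, the difference between the height and the appropriately signed $Y_a$ is constant. This proves (i) up to time $\zeta\wedge N$. When two tokens are down, the corresponding pair of coordinates of $Y$ has norm at most $3\ell^2$, so $\tau$ has already occurred.
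\end{proof}

\section{Graphs with independence number at most two}\label{Stwo}

In this section $\kappa=\kappa(G)\in\{1,2\}$, and $\phi$ is as in Section~\ref{SSsrw} with $k=\kappa$. If $\kappa=1$, an \emph{end} is a single vertex, regarded as a family with one member. If $\kappa=2$, an end is a class of independent pairs, that is, the edge set of a non-trivial component of the complement of $G$. Vertices of different ends are distinct and adjacent. A vertex that belongs to no end is adjacent to all others, and we call it \emph{universal}. A state $x\ne0$ \emph{lies in} the end $\cE$ if its highest vertex belongs to $\cE$; ties are broken by a fixed order.

Put $\rho_R=\log^7R$. Let $R$ be large, $\rho_R\le\norm x\le R$ and $V(x)\le R^{15}$. Run the chain from $x$ until its norm leaves $(\rho_R,R)$. Then
\begin{equation}\label{ann}
\P_x(\text{exit at radius }R)\
\begin{cases}
=\bigl(\phi(\norm x)+O(\phi(\rho_R))\bigr)/\phi(R)&\text{if $x$ lies in an end},\\
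\le\norm x/R+O(R^{-2})&\text{otherwise},
\end{cases}
\end{equation}
and the end, or the absence of one, changes on the way with probability $O(R^{-2})$.

To see this, take $N=R^3$ and $\ell=\lceil\log^2N\rceil$. Outside an event of probability $O(R^{-2})$, we have $\sigma_R\le N$ and the chain is $\ell$-clean until time $N$. If the highest vertex is adjacent to all others, it remains the only occupied vertex and its height is a simple walk. Otherwise Lemma~\ref{Ltok} applies to its end. Since $\ell^3=o(\rho_R)$, \eqref{ann} follows from \eqref{ruin}.

\begin{lemma}\label{Lret}
For large $R$ and all $x$,
\begin{equation}\label{ret}
\P_x(\sigma_R<\tau_0)\le C\,\frac{\phi(\norm x+2)}{\phi(R)}+\phi(R)^{-1/2}.
\end{equation}
In particular, the chain is recurrent. Moreover,
\[
\eta(h):=\sup_x\E_x\int_0^{\tau_0}e^{-b\norm{\xi(t)}}\ind\{\norm{\xi(t)}\ge h\}\,dt
\]
is finite for $h\ge0$ and tends to $0$ as $h\to\infty$.
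\end{lemma}

\begin{proof}
We first show that if $\norm x\le\rho$ and $\rho\ge\rho_R$, then
\begin{equation}\label{down}
\P_x(\text{the norm reaches $R$ before it is at most }\rho_R)\le C\phi(\rho)/\phi(R).
\end{equation}
We may assume that $\rho/R$ is small. Wait for time $C\rho$. Except with probability $O(R^{-2})$, the norm stays below $C'\rho$, and at the end $V\le R^{15}$ by Lemma~\ref{LV}. Now apply \eqref{ann}.

Define $\rho^*$ by $\phi(\rho^*)=\phi(\rho)^2$. By \eqref{down} with $R=\rho^*$, the chain goes from norm at most $\rho$ to norm at most $\log^7\rho^*\le(2\log\rho)^{14}$ before $\sigma_{\rho^*}$, except with probability $C/\phi(\rho)$. Iterate until the radius is below a large constant. The values of $\phi$ decrease at least geometrically, so the failure probabilities add up to at most $1/2$. From a bounded set the chain goes straight to $0$ with probability at least $c$. Hence, for large $\rho$,
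\begin{equation}\label{core}
\P_x(\tau_0<\sigma_{\rho^*})\ge c\qquad\text{if }\norm x\le\rho .
\end{equation}

Let $p$ be the maximum of $\P_x(\sigma_R<\tau_0)$ over $\norm x\le\rho_R$. By \eqref{core} and \eqref{down},
\[
p\le(1-c)\bigl(p+C\phi(\rho_R)^2/\phi(R)\bigr).
\]
So $p\le\phi(R)^{-1/2}/2$ for large $R$, and \eqref{ret} follows from \eqref{down}.

Finally, each entrance into the ball of radius $\rho$ starts a round that lasts until $\tau_0\wedge\sigma_{\rho^*}$. A round has mean length at most $C(\rho^*)^2$, and ends at $0$ with probability at least $c$. So the mean time spent in that ball before $\tau_0$ is at most $\exp(C\log^2\rho)$, for every initial state. Summing over shells proves the claims about $\eta$.
\end{proof}

\begin{lemma}\label{Lend}
Let $q(R)$ be the probability that an excursion from $0$ reaches norm $R$, and $q_\cE(R)$ the probability that it first does so in the end $\cE$.
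\begin{enumerate}
\item There are $c_\cE\in(0,\infty)$ such that $\phi(R)q_\cE(R)\to c_\cE$ and $\phi(R)q(R)\to\sum_\cE c_\cE$. Thus $\P_0(\xi(\sigma_R)\text{ lies in }\cE)\to p(\cE):=c_\cE/\sum_{\cE'}c_{\cE'}$.
\item In the symmetric case, $p(\cE)$ is proportional to the number $|\cE|$ of members of $\cE$.
\item If $\kappa=2$ and the universal vertices are initially empty, then the probability that one of them reaches height $h$ by time $\sigma_R$ is at most $C(\log R)/h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $2\le\phi(R')/\phi(R)\le4$. By Lemmas~\ref{LV} and~\ref{Lesc}, the excursion reaches norm $R$ with $V>R^5$ with probability $O(R^{-3})$. Otherwise, apply \eqref{ann} at time $\sigma_R$, with $R'$ in place of $R$. If the norm drops to $\rho_{R'}$, apply \eqref{ret}. With $g_\cE=\phi q_\cE$, $g=\phi q$ and $\delta=C\phi(R)^{-1/2}$, we obtain
\begin{gather*}
(1-\delta)g_\cE(R)-CR^{-2}\le g_\cE(R')\le g_\cE(R)+\delta g(R)+CR^{-2},\\
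0\le g(R')-\sum_\cE g_\cE(R')\le\delta g(R)+CR^{-2}.
\end{gather*}
Any two large radii whose values of $\phi$ differ by a factor at least $2$ can be joined by such steps, and the errors are summable along the way. Hence $g$ is bounded, each $g_\cE$ converges, and $g-\sum g_\cE\to0$. The last part of Lemma~\ref{Lesc} gives $g_\cE(R)\ge c/R$. Starting the first inequality from a large $R$ therefore shows that the limit is positive.

(ii) We use the electric network of \cite{JSV}, in which the edge $\{x-\be_i,x\}$ has conductance $\mu(x)$; see \cite[Chapter 2]{LP} for the principles of Thomson and Dirichlet. The effective conductance from $0$ to radius $R$ is $nq(R)$. Put $\omega=1$ if $\kappa=1$ and $\omega=\pi/2$ if $\kappa=2$. For each maximum independent set $I$, the orthant $\{1,2,\dots\}^I$ has unit conductances. Its resistance from the corner to radius $R$ is $(1+o(1))\phi(R)/\omega$, by reflection from $\Z^\kappa$. These orthants are disjoint, and are joined to $0$ by paths of bounded resistance. Dividing a unit flow equally among them gives $n\sum c_\cE\ge\omega\sum|\cE|$.

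For an upper bound on $nq_\cE(R)$, take the test function equal to $1\wedge(\phi(1+\norm x)/\phi(R))$ if $x$ lies in $\cE$, and to $0$ otherwise. The edges $\{x-\be_i,x\}$ with $\supp x\in\cE$ contribute $(\omega|\cE|+o(1))/\phi(R)$ to its energy. Those with $\supp x$ in another end contribute nothing. We claim that the remaining edges contribute $O(\phi(R)^{-2})$.

If $\kappa=1$, their conductances decay exponentially in $\norm x$. If $\kappa=2$, the same is true of the edges across which the end changes. For the others, $\supp x$ is not an independent pair, so $\mu(x)\le e^{-bx_{(2)}}$, where $x_{(2)}$ is the second largest height. Here we use that any three vertices span an edge. These edges thus have bounded total conductance in each shell $j\le\norm x<j+1$, where the increments of the test function are $O(1/(j\log R))$. This proves the claim. So $nc_\cE\le\omega|\cE|$ for every $\cE$, and equality follows from the bound on the sum.

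(iii) An empty universal vertex has birth rate at most $e^{-b\norm\xi}$. Since $\eta(0)<\infty$, the mean number of such births is bounded, both before $\tau_0$ and in each later excursion. The mean number of excursions begun before $\sigma_R$ is at most $1/q(R)\le C\log R$. By domination, each such birth leads to height $h$ before height $0$ with probability at most $1/h$.
\end{proof}

\begin{lemma}\label{Lclique}
Let $G$ be complete. If $s\to\infty$ and $\norm x=o(\sqrt s)$, then for each vertex $w$ and each $y>0$,
\[
\P_x(\xi_w(s)>y\sqrt s)\to p(w)\,\P(|N(0,2)|>y).
\]
\end{lemma}

\begin{proof}
By \eqref{ret} and Lemma~\ref{Lesc}, $\tau_0/s\to0$ in probability. So we may take $x=0$. Let $g_w(r)$ be the probability that an excursion from $0$ is still in progress at age $r$ and then has $\xi_w>y\sqrt s$. We claim that, uniformly in $0\le r\le s$,
\begin{equation}\label{gw}
g_w(r)=s^{-1/2}\bigl(c_w\psi(r/s)+o(1)\bigr),\qquad\psi(u)=(\pi u)^{-1/2}e^{-y^2/(4u)},
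\end{equation}
where $\psi(0)=0$.

Put $h=s^{1/3}$ and $\ell=\lceil\log^2s\rceil$. Up to events of probability $o(1/s)$, the chain is $\ell$-clean until time $s$, and $\sigma_h\le s^{3/4}$. The excursion reaches norm $h$ at $w$ with probability $(c_w+o(1))/h$. The height of $w$ is then a simple walk until it hits $\ell$. By the reflection principle and the local limit theorem, it avoids $\ell$ and exceeds $y\sqrt s$ at age $r$ with probability $hs^{-1/2}(\psi(r/s)+o(1))$. Excursions that reach $h$, return to $\ell$ and then reach $y\sqrt s$ have probability $O(h^{-1}s^{-1/4})=o(s^{-1/2})$, by \eqref{ret}. This proves \eqref{gw}.

In particular, an excursion outlives time $s$ with probability at least $c/\sqrt s$, so the mean number begun by time $s$ is $O(\sqrt s)$. Sum $g_w(s-u)$ over their starting times $u$ and take expectations. This gives $\P_0(\xi_w(s)>y\sqrt s)=c_wD_s+o(1)$, where $D_s$ does not depend on $w$. By Lemma~\ref{Ltok} with $k=1$, the sum over $w$ tends to $\P(|N(0,2)|>y)$.
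\end{proof}

\section{The chain in a closed class}\label{Sclass}

We return to a general graph. Fix a closed class $\cC$ whose members have size $k$.

\subsection{The measure $\nu_\cC$}

Let $\widehat\cC$ be the set of orderings of members of $\cC$ that can be reached from the initial ordering by changing one entry at a time. Let $P_a$ be the stochastic matrix on $\widehat\cC$ that redraws $v_a$ from the law $p$ of Lemma~\ref{Lend} for the complete graph $G_F$, where $F=\{v_{a'}:a'\ne a\}$. Then $P_a^2=P_a$, the diagonal of $P_a$ is positive, and all entries of $(P_1\cdots P_k)^m$ are positive for some $m$.

Two coordinates of the $k$-dimensional Brownian motion $B$ never vanish together at a positive time. So for $0<u<u'$, the coordinates that vanish successively in $[u,u']$ form a finite word $a_1\cdots a_l$, once immediate repetitions are deleted. Put $P[u,u']=P_{a_1}\cdots P_{a_l}$.

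Let $B(0)=0$. The probability that the word of $[4^{-j},2\cdot4^{-j}]$ is $(1\cdots k)^m$ is positive and does not depend on $j$. By Blumenthal's zero--one law, this event occurs for infinitely many $j$. Consequently, as $u\downarrow0$, the rows of $P[u,u']$ converge almost surely to a common, strictly positive probability vector $\Pi_{u'}$.

Given $B$, draw $v$ from $\Pi_1$. Let $\nu$ be the law of $(v,|B(1)|)$, with absolute values taken coordinatewise, and let $\nu_\cC$ be the law of $\sum_a|B_a(1)|\be_{v_a}$. Another choice of $\widehat\cC$ only permutes the tokens, and gives the same $\nu_\cC$. This measure is equivalent to Lebesgue measure on $\Gamma_\cC$ and satisfies Theorem~\ref{T2}(ii).

In the symmetric case the matrices $P_a$ are symmetric, so $v$ is uniform on $\widehat\cC$ and independent of $B$. A single exchange maps the orderings of one member bijectively to those of the next. Hence the set $\{v_1,\dots,v_k\}$ is uniform on $\cC$.

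\subsection{The first meeting of two tokens}

Put $L=L(T)=\exp\sqrt{\log T}$. A state $x$ is \emph{balanced for $\cC$ at time $T$} if $V(x)\le T^3$, $\norm x\le L\sqrt T$, and $k-1$ vertices of some member of $\cC$ have heights at least $\sqrt T/L$.

Let $k\ge2$, and start the chain from such a state at a large time $T$. Apply Lemma~\ref{Ltok} on $[T,T+N]$ with $N=\exp(\log^2T)$, so that $\ell=\lceil\log^4T\rceil$. We measure $\tau$ in absolute time. For a pair $D$ of tokens, let $Y_D$ be the corresponding planar walk, and let $F_D(t)$ be the set of positions of the other $k-2$ tokens. Put $F_\tau=F_D(\tau)$, where $D$ is the first pair, in a fixed order, that achieves $\tau$. All estimates below are uniform in the balanced initial state.

Initially $\sqrt T/L\le\norm{Y_D}\le L\sqrt T$ for every $D$. So \eqref{ET} gives, for $t\ge2T$,
\begin{equation}\label{tau}
\P(\tau>t)\le\frac{C\log T}{\log t},\qquad
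\P(\tau\le t)\le C\,\frac{\log(t/T)+\sqrt{\log T}}{\log T}.
\end{equation}
Thus $TL^3\le\tau\le N/2$, except with probability $O((\log T)^{-1/2})$. The hitting time of a pair is independent of the other coordinates of $Y$. Therefore, for $1\le A\le L$,
\begin{equation}\label{others}
\P\bigl(\tau\le N/2,\ \sqrt\tau/A\le\xi_i(\tau)\le A\sqrt\tau\text{ for all }i\in F_\tau\bigr)\ge1-\frac CA-\frac C{\sqrt{\log T}}.
\end{equation}
For $t\ge T^{1+\eps}$, the vector $Y(t)/\sqrt t$ is asymptotically distributed as $B(1)$. Moreover, $\E\exp(-\norm{B_D(1)}^2/(4u))=u/(1+u)$. Applying \eqref{hit} at time $t/2$, we get, for fixed $M>1$,
\begin{equation}\label{rate}
\P\bigl(\norm{Y_D}\le\ell^3\text{ at some time in }[t,Mt]\bigr)=\frac{\log M+o(1)}{\log t}.
\end{equation}

\begin{lemma}\label{Lmix}
Let $g$ be bounded and continuous, and let $\eps>0$. As $T\to\infty$, uniformly for $T^{1+\eps}\le t\le T^{1/\eps}$,
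\[
\E\bigl[g(v(t),|Y(t)|/\sqrt t);\ \tau>t\bigr]=\nu(g)\,\P(\tau>t)+o(1).
\]
\end{lemma}

\begin{proof}
Fix $M>1$. By \eqref{rate}, $\P(t/M<\tau\le t)=o(1)$. Except with a probability that is as small as we wish, $Y(t/M)/\sqrt{t/M}$ lies in a compact set of points with non-zero coordinates; this set can be chosen independently of $M$. Condition on the past at time $t/M$, with $\tau>t/M$. Along a subsequence, assume that the positions equal $v$ and that $Y(t/M)/\sqrt t\to y$.

We claim that $(v(t),|Y(t)|/\sqrt t)$ converges in law to $(v',|B(1)|)$, where $B(1/M)=y$ and, given $B$, $v'$ is drawn from row $v$ of $P[1/M,1]$.

Until a token goes down, the heights are simple walks. When token $a$ goes down, start a \emph{stretch}, which lasts until a different token goes down or until time $t$. During the stretch, the chain splits into the simple walks of the other tokens, which occupy a fixed set $F$, and an independent chain on the complete graph $G_F$. The length of the stretch is determined by the former and is of order $t$. By Lemma~\ref{Lclique}, at its end the position of token $a$ is asymptotically drawn from $p$, independently of all the heights. Its rescaled height is asymptotically that of a reflected Brownian motion started from $0$.

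This is precisely the transition of the proposed limit over the corresponding stretch. In the limit there are finitely many stretches, each has positive length, and at most one coordinate vanishes at the end of each. The claim follows by induction on the number of stretches.

Now let $M\to\infty$. Since $y=O(M^{-1/2})$, the motion $B$ can be coupled with one started from $0$ at time $0$, so that they agree on $[M^{-1/2},1]$ with probability tending to $1$. The rows of $P[M^{-1/2},1]$ converge to $\Pi_1$. So the law of $(v',|B(1)|)$ tends to $\nu$, uniformly in $v$ and $y$.
\end{proof}

\begin{lemma}\label{Lexit}
Put $d=\binom k2$. There is a strictly positive probability vector $\chi_\cC$ on the $(k-2)$-subsets $F$ of members of $\cC$ such that, for every $s>1$,
\[
\P(\tau\le T^s,\ F_\tau=F)\to\chi_\cC(F)\,(1-s^{-d})\qquad(T\to\infty).
\]
In the symmetric case, $\chi_\cC(F)=m_F(\cC)/(d\,|\cC|)$.
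\end{lemma}

\begin{proof}
Fix small $\eps,\delta>0$, and put $t_i=T^{1+\eps}(1+\delta)^i$ for those $i$ with $t_i\le T^s$. Let $A_{i,D}$ be the event that $\norm{Y_D}\le\ell^3$ at some time in $(t_{i+1},t_{i+2}]$. Outside the exceptional event of Lemma~\ref{Ltok},
\[
\ind\{t_{i+1}<\tau\le t_{i+2},\ F_\tau=F\}=\sum_D\ind\{\tau>t_i,\ F_D(t_i)=F\}\,\ind_{A_{i,D}},
\]
unless some $A_{i,D}$ occurs together with one of the following events.

The first is that a coordinate outside $D$ comes within $\ell^3$ of zero during $[t_i,t_{i+2}]$. By independence and \eqref{rate}, the intersection has probability $O(\delta^{3/2}/\log t_i)$. The second is that $\norm{Y_D}\le\ell^3$ at some time in $(t_i,t_{i+1}]$. By \eqref{rate} and inclusion--exclusion, this intersection has probability $o(1/\log t_i)$.

Define
\[
g_\delta(y)=\frac1{\log(1+\delta)}\int_\delta^{2\delta+\delta^2}e^{-\norm y^2/(4u)}\frac{du}u,\qquad
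\chi_\delta(F)=\frac1d\sum_D\nu\bigl(\ind\{F_D=F\}\,g_\delta(y_D)\bigr).
\]
Since $\E g_\delta(B_D(1))=1$, we have $\sum_F\chi_\delta(F)=1$. Apply \eqref{hit} at time $t_i$, and then Lemma~\ref{Lmix}. This gives
\[
\P(t_{i+1}<\tau\le t_{i+2},\,F_\tau=F)=\frac{\log(1+\delta)}{\log t_i}\Bigl(d\,\chi_\delta(F)\,\P(\tau>t_i)+O(\sqrt\delta)+o(1)\Bigr).
\]
The first factor is asymptotic to the increment of $\log\log t_i$. Put $S_T(u)=\P(\log\log\tau-\log\log T>u)$. Sum over $i$, and use \eqref{tau} for times up to $t_1$. Locally uniformly in $s$, we get
\[
\P(\tau\le T^s,\,F_\tau=F)=d\,\chi_\delta(F)\int_0^{\log s}S_T(u)\,du+O(\eps+\sqrt\delta)+o(1).
\]
Sum over $F$, and let $\eps,\delta\to0$. Then $1-S_T(u)=d\int_0^uS_T+o(1)$, so $S_T(u)\to e^{-du}$ by Gronwall's lemma. Every limit point of $\P(\tau\le T^s,F_\tau=F)$ is thus within $O(\sqrt\delta)$ of $\chi_\delta(F)(1-s^{-d})$. It follows that $\chi_\delta$ has a limit $\chi_\cC$ as $\delta\to0$, and that the stated convergence holds. In the symmetric case, $\chi_\delta(F)=m_F(\cC)/(d|\cC|)$ for all $\delta$, because $v$ is uniform and independent of $B$.

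It remains to prove positivity. Choose $D$ such that $F_D=F$ for some element of $\widehat\cC$. Let $A$ be the event that no coordinate of $B$ outside $D$ vanishes in $[1/2,1]$. On $A$, the set $F_D$ does not change in this interval. The conditional expectation of $g_\delta(B_D(1))$ at time $1/2$ tends to $2\exp(-\norm{B_D(1/2)}^2/2)$ as $\delta\to0$. By Fatou's lemma,
\[
d\,\chi_\cC(F)\ge\E\bigl[\Pi_{1/2}(F_D=F)\,2e^{-\norm{B_D(1/2)}^2/2};\,A\bigr]>0.\qedhere
\]
\end{proof}

\section{The chain in a trap}\label{Strap}

Let $\cT$ be a trap of rank $k$. Let $\Omega_\cT$ be the event that, at arbitrarily large times, the chain is balanced for some class in $\cT$.

Suppose that $k\ge2$, and continue in the setting of Section~\ref{Sclass} with $\cC\subseteq\cT$. Write $F=F_\tau$. By the definition of a trap, $\kappa(G_F)=2$, and $F\cup J\in\cT$ for every independent pair $J$ of $G_F$. Put $R=\sqrt{\tau/L}$. Let $T'$ be the first time after $\tau$ at which the restriction of $\xi$ to $G_F$ has norm at least $R$. We call $[T,T']$ a \emph{cycle}.

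\begin{lemma}\label{Lcycle}
Except with probability $O((\log T)^{-1/2})$, the cycle \emph{succeeds} in the following sense.
\begin{enumerate}
\item $T'\le2\tau\le N$, and $\xi(T')$ is balanced at time $T'$ for a class $\cC'\subseteq\cT$.
\item Throughout $[T,T']$, the state is $\ell$-clean and within distance $C\ell$ of $\Gamma_\cT$, and $k-2$ vertices of some member of $\cT$ have heights at least $\ell$.
\item The restriction of $\xi$ to $G_F$ visits $0$ during $[\tau,T']$.
\end{enumerate}
As $T\to\infty$, the increment $\log\log T'-\log\log T$ is asymptotically exponential with rate $d$ and independent of $\cC'$, and
\begin{equation}\label{kernel}
\P(\cC'=\cC_1)\to\sum_F\chi_\cC(F)\sum_{\cE}p_F(\cE).
\end{equation}
Here $p_F$ is the law $p$ for the graph $G_F$, and the inner sum is over the ends $\cE$ of $G_F$ such that $F\cup J\in\cC_1$ for $J\in\cE$.
\end{lemma}

\begin{proof}
Each statement in this proof fails with probability $O((\log T)^{-1/2})$. Lemma~\ref{Ltok} gives cleanliness on $[T,T+N]$, and gives (ii) up to time $\tau$. By \eqref{others} with $A=L^{1/4}$, we have $\tau\le N/2$, and the heights on $F$ at time $\tau$ lie in $[\sqrt\tau L^{-1/4},\sqrt\tau L^{1/4}]$. The state on $G_F$ has norm $O(\ell^3)$. One of its two tokens has height at least $\ell$, so its universal vertices are empty.

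Split the chain at time $\tau$. By Lemma~\ref{Lesc}, the chain on $G_F$ reaches norm $R$ within time $R^2\log T\le\tau$. In this time the heights on $F$ move by at most $R\log T$, so they change by at most a factor $2$. Since $\frac13\log T\le\log R\le\log^2T$, \eqref{ret} shows that the chain on $G_F$ visits $0$ first. By Lemma~\ref{LV}, it then arrives at norm $R$ with $V\le R^5$.

By Lemma~\ref{Lend}(iii), no universal vertex of $G_F$ reaches height $\ell$. The vertices of $G_F$ of height at least $\ell$ are therefore always contained in an independent pair, which proves (ii). At time $T'$ the state on $G_F$ lies in an end, and its highest vertex has height at least $R/\sqrt n$. That vertex and $F$ show that $\xi(T')$ is balanced.

By Lemma~\ref{Lend}(i), given the past at time $\tau$, this end has law $p_F+o(1)$. The last assertions now follow from Lemma~\ref{Lexit}.
\end{proof}

Let $Z$ be the Markov chain that moves at rate $d$ according to the kernel \eqref{kernel}. It is irreducible, because $\chi_\cC$ and $p_F$ are strictly positive and every swap within $\cT$ keeps some $k-2$ vertices. In the symmetric case, the inner sum in \eqref{kernel} is $m_F(\cC_1)/m_F(\cT)$. So $Z$ has the rates \eqref{Q}, and is reversible with respect to the weights $|\cC|$.

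Now repeat cycles until the first failure. Let $T=T_0<T_1<\cdots$ be their starting times, and $\tau_j$ the meeting time in the cycle that starts at $T_j$. Given the past, each cycle succeeds with $T_{j+1}\ge T_j^2$ with probability at least $c$. Hence
\begin{equation}\label{count}
\E\,\#\{j:2^m\le\log T_j<2^{m+1}\}\le C\qquad\text{for all }m.
\end{equation}
Summing the failure probabilities of Lemma~\ref{Lcycle}, we obtain
\begin{equation}\label{forever}
\P(\text{some cycle fails})\le C(\log T)^{-1/2}.
\end{equation}
If no cycle fails, then $T_j\to\infty$ almost surely, and $\Omega_\cT$ occurs. Conversely, apply \eqref{forever} at the first balanced time after $T$, and let $T\to\infty$. This shows that, almost surely on $\Omega_\cT$, there is an infinite sequence of successful cycles.

If $k=1$, then $G$ is complete and $\cT$ is a single class, so $Z$ is constant. In that case $\Omega_\cT$ has probability $1$, by Lemma~\ref{LV} and domination.

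\begin{lemma}\label{Llim}
Let $\nu_\cT$ be the mixture of the $\nu_\cC$ under the stationary law of $Z$.
\begin{enumerate}
\item Start from a state that is balanced for $\cC\subseteq\cT$ at time $T$. As $T\to\infty$, the law of $T^{-s/2}\xi(T^s)$ converges to $\E[\nu_{Z(\log s)}\mid Z(0)=\cC]$, uniformly in the state and for $s$ in compact subsets of $(1,\infty)$.
\item For every event $A\subseteq\Omega_\cT$ of positive probability, the law of $\xi(t)/\sqrt t$ given $A$ converges to $\nu_\cT$, and $\P(\supp\xi(t)\in\cT\mid A)\to1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k=1$, both parts follow from Lemmas~\ref{Lclique} and~\ref{LV} and the Markov property. Let $k\ge2$.

(i) By Lemma~\ref{Lcycle}, the numbers $\log\log T_j-\log\log T$ and the classes of the successive cycles converge in law to the move times and states of $Z$. Almost surely $Z$ has finitely many moves before time $\log s$, and none at that time. So, except with a probability that is as small as we wish, $T_j^{1+\eps}\le T^s<\tau_j$ for some $j\le j_0$, where $\eps$ and $j_0$ are fixed. Apply Lemma~\ref{Lmix} at each time $T_j$ and sum over $j$.

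(ii) Start cycles at the first balanced time $T_0$ after a large fixed time. By \eqref{forever}, at the cost of an arbitrarily small error in probability, we may ignore failures. At a similar cost, we may replace $A$ by an event that is determined at some finite time $t_0$ and on which $T_0\le t_0$. By \eqref{tau} and \eqref{count}, for large $t$,
\[
\sum_j\P\bigl(T_j\le t^{\eps^2},\ \tau_j>t^\eps/2\bigr)\le\frac C{\eps\log t}\,\E\sum_j\log T_j\,\ind\{T_j\le t^{\eps^2}\}\le C\eps .
\]
So, except with probability $O(\eps)$, the first cycle to start after time $t^{\eps^2}$ starts by time $t^\eps$. Apply (i) at its start, with $s\in[\eps^{-1},\eps^{-2}]$. Let $t\to\infty$ and then $\eps\to0$, and use the ergodicity of $Z$. This proves the convergence.

In the limit, all $k$ coordinates of a member of $\cT$ are positive. That member is maximal, and by Lemma~\ref{LV} the state is $\log^2t$-clean with probability tending to $1$. So all other vertices are empty with probability tending to $1$.
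\end{proof}

From any initial state the chain can go to $0$, and then to a state that is balanced at a large time. So $\P(\Omega_\cT)>0$ by \eqref{forever}. In particular, for \emph{every} graph and every maximum independent set $J$ in it,
\begin{equation}\label{fill}
\liminf_{t\to\infty}\P_0\bigl(\supp\xi(t)=J,\ \sqrt t\le\xi_i(t)\le2\sqrt t\text{ for all }i\in J\bigr)>0 .
\end{equation}

\section{Proof of Theorems~\ref{T1} and~\ref{T2}}\label{Sproof}

It remains to show that the chain cannot avoid the traps.

\begin{lemma}\label{Labs}
Almost surely, $\Omega_\cT$ occurs for some trap $\cT$.
\end{lemma}

\begin{proof}
Call $\xi(t)$ \emph{$A$-round on $I$} if its support is the independent set $I$ and its positive heights lie in $[\sqrt t/A,A\sqrt t]$. We say that the chain \emph{can pass} from $I$ to $J$ if, for each $A$, there are $A'$ and $c>0$ with the following property. From any state that is $A$-round on $I$ at a sufficiently large time, the chain later becomes $A'$-round on $J$ with probability at least $c$.

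We repeatedly use this consequence of splitting. Suppose that the heights on $F$ are of order $\sqrt t$ and the neighbours of $F$ are empty. With probability bounded below, those heights then change by at most a factor $2$ during a time $O(t)$, independently of the chain on $G_F$. A birth at a neighbour of $F$ in the meantime has probability $o(1)$.

\smallskip\noindent\emph{Step 1: reaching a round state.}
Suppose that $\norm{\xi(t)}\le A\sqrt t$, with $t$ large. We claim that, with probability at least $c(A)$, the state is $A'$-round on some set by time $A't$. Use induction on $n$, the graph with no vertices being trivial. Wait for time $C(A)\sqrt t$, and then until the norm is at least $\sqrt t$. By Lemmas~\ref{LV} and~\ref{Lesc}, with probability at least $1/2$ this takes time $O(t)$ and ends in a $\log^2t$-clean state of norm $O(\sqrt t)$. Split off its highest vertex $v$, and apply the induction hypothesis to $G_{\{v\}}$.

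\smallskip\noindent\emph{Step 2: adding vertices.}
If $J$ is a maximum independent set of $G_F$, then the chain can pass from $F$ to $F\cup J$. This is \eqref{fill} for the graph $G_F$.

\smallskip\noindent\emph{Step 3: removing vertices.}
Let $F\subset I$. We claim that the chain can pass from $I$ to $F$ in two cases:
\begin{itemize}
\item[(a)] $I$ is maximal and $|I\setminus F|=1$;
\item[(b)] the class $\cC$ of $I$ is closed and $|I\setminus F|=2$.
\end{itemize}
In case (a), let $t$ be the starting time, and put $U=I\setminus F$.

In case (b), a round state is balanced. By Lemma~\ref{Lexit} and \eqref{others}, with probability bounded below we have $F_\tau=F$ and the heights on $F$ are of order $\sqrt\tau$. Put $t=\tau$. Let $U$ be the vertex set of the component of the complement of $G_F$ that contains the two remaining tokens. Every independent pair in $U$ completes $F$ to a member of $\cC$, so the subgraph $G[U]$ induced on $U$ has independence number $2$. By cleanliness, the state on $G_F$ is supported in $U$, and it has norm $O(\ell^3)$.

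In both cases every vertex of $G_F\setminus U$ is adjacent to all of $U$. Moreover, the chain on $G[U]$ hits $0$ within time $t$ with probability at least some $c_0>0$. In case (a) this holds because it is a reflected simple walk, and in case (b) by \eqref{ret} and Lemma~\ref{Lesc}.

The chain on $G_F$ agrees with the chain on $G[U]$ until the first birth outside $U$. Such births have total rate at most $ne^{-b\norm x}$ when the state on $U$ is $x$. By Lemma~\ref{Lret} for $G[U]$, choose $h$ with $n\eta(h)\le c_0/2$. With probability at least $c_0/2$, the chain on $G_F$ then has norm below $h$ within time $t$. From there it goes to $0$ in unit time with probability bounded below. This proves the claim.

\smallskip\noindent\emph{Step 4: conclusion.}
Let the state be round on $I$. If $I$ is not maximal, Step 2 enlarges it.

Suppose that $I$ is maximal but its class is not closed. Follow a shortest sequence of single exchanges to a non-maximal set. By Steps 3(a) and 2, the chain can make each exchange, or else pass to a larger set. Either way it can pass to a larger set.

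Suppose that the class of $I$ is closed but $I$ is not in a trap. Then $|I|\ge2$, since otherwise $G$ is complete. Let $I\to J$ be the first swap on a shortest path to a trap, and choose $F\subseteq I\cap J$ with $|I\setminus F|=2$. By Steps 3(b) and 2, the chain can pass to $J$ if $J\setminus F$ is maximum in $G_F$, and to a set larger than $J$ otherwise.

After boundedly many such passages the state is round on a member of a trap, and hence balanced. By domination, there is a fixed $A$ such that, from any state at any time $t_0$, we have $\norm{\xi(t)}\le A\sqrt t$ with probability at least $1/2$ for large $t$. Together with Step 1 and \eqref{forever}, this gives $\P(\bigcup_\cT\Omega_\cT\mid\cF_{t_0})\ge c$ for all $t_0$, where $(\cF_t)$ is the filtration of $\xi$. L\'evy's zero--one law completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
(i) Almost surely on $\Omega_\cT$, we have $\dist(\xi(t),\Gamma_\cT)=O(\log^4t)$. For $k\ge2$ this follows from Lemma~\ref{Lcycle}(ii), and for $k=1$ from Lemma~\ref{LV} and the Borel--Cantelli lemma. Let $I\in\cT$. Consider the event that $\Omega_\cT$ occurs and that $\min_{i\in I}\xi_i(t)\le M\sqrt t$ for all $t\ge t_0$. If it had positive probability, it would contradict Lemma~\ref{Llim}(ii). So (i) holds on $\Omega_\cT$ with $\Theta=\cT$.

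Property (i) determines the trap, since members of traps are maximal. The events $\Omega_\cT$ are thus almost surely disjoint, and by Lemma~\ref{Labs} they define $\Theta$. By (i), $\Theta$ is invariant under time shifts.

(ii) For $k=1$ this follows from (i), so let $k\ge2$. Suppose that $v$ has at least three neighbours in every member of $\Theta$. By Lemma~\ref{Lcycle}(ii), at all large times it has a neighbour of height at least $\ell$ in an $\ell$-clean state. So $v$ is empty.

Suppose instead that $v$ has at most two neighbours in some $I\in\Theta$. If $v\in I$, apply (i). Otherwise $v\in G_F$ for some $F\subset I$ with $|F|=k-2$. By the irreducibility of $Z$ and Lemmas~\ref{Lexit} and~\ref{Lcycle}, at the start of each cycle the following has conditional probability at least $c$: one of the next boundedly many cycles has $F_\tau=F$, and the chain on $G_F$ visits $0$ and leaves it by a birth at $v$. So this happens infinitely often.

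(iii) This was noted before \eqref{fill}.

(iv) Let $A$ be a tail event. Then $\P(A\mid\cF_t)=f(t,\xi(t))$ for a space-time harmonic function $f$ with values in $[0,1]$, and $f(t,\xi(t))\to\ind_A$. Fix $I\in\cT$. Let $\Lambda_t$ be the set of states with support $I$ and positive heights in $[\sqrt t,(1+\delta)\sqrt t]$.

Start two chains in $\Lambda_t$. Let their heights at each vertex of $I$ move independently until they meet, and together afterwards. For small $\delta$ and large $t$, with probability at least $1/2$ the chains coalesce within time $t$, before any of these heights falls to $\sqrt t/2$ or any other vertex has a birth. So $f(t,\cdot)$ oscillates by at most $1/2$ on $\Lambda_t$.

Suppose that both $\Omega_\cT\cap A$ and $\Omega_\cT\setminus A$ have positive probability. By Lemma~\ref{Llim}(ii), given either event, $\xi(t)\in\Lambda_t$ with probability bounded below. Hence, for large $t$, the function $f(t,\cdot)$ takes values above $3/4$ and below $1/4$ on $\Lambda_t$. This is a contradiction, so $A$ is determined by $\Theta$.

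If $f$ is bounded and harmonic, then $f(\xi(t))$ converges to a function of $\Theta$. By irreducibility, this function does not depend on the initial state. So $f$ is a linear combination of the $f_\cT$. These are harmonic, and they are linearly independent by (iii), since $f_\cT(\xi(t))\to\ind\{\Theta=\cT\}$.

(v) If $\kappa(G)\le2$, the chain is recurrent by Lemma~\ref{Lret}, and $\P(\xi(t)=0)\to0$ by Lemma~\ref{Llim}(ii). If $\kappa(G)\ge3$, then $k\ge3$, and Lemma~\ref{Lcycle}(ii) gives $\norm{\xi(t)}\ge\log^2t$ for all large $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Lemma~\ref{Llim}(ii) gives part (i) for $m=1$. It also shows that, given $\Theta=\cT$, the state at time $t^{s_1}$ is balanced for the class of its support with probability tending to $1$. From a balanced state, $\Theta=\cT$ has probability $1-o(1)$ by \eqref{forever}, so the conditioning may be dropped from that time on. Now apply Lemma~\ref{Llim}(i) successively at the times $t^{s_1},\dots,t^{s_{m-1}}$.

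Parts (ii) and (iii) were verified when $\nu_\cC$ and $Z$ were constructed. In the symmetric case the stationary law of $Z$ is $|\cC|/|\cT|$, so the limiting support is uniform on $\cT$.
\end{proof}

\end{document}
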